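\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\HFh}{\widehat{HF}}
\DeclareMathOperator{\rk}{rk}

\title{A short proof of Hom's criterion for satellite L-space knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove Hom's theorem on satellite knots with L-space surgeries. A parity argument and one handle slide take the place of the L-space interval and gluing theorems.
\end{abstract}

\maketitle

\section{Introduction}

Every rational homology sphere $Y$ satisfies $\dim \HFh(Y) \geq |H_1(Y;\Z)|$, and $Y$ is an \emph{L-space} when equality holds. A knot in $S^3$ is an \emph{L-space knot} if some positive surgery on it is an L-space, and a \emph{negative L-space knot} if its mirror is an L-space knot. Floer homology is taken over $\F=\Z/2\Z$, as in \cite{HRRW}.

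Hedden \cite{Hedden} showed that sufficiently positive cables of L-space knots are L-space knots, and Hom \cite{HomCable} showed that no other cables are. Hom, Lidman, and Vafaee \cite{HLV} extended both results to Berge--Gabai patterns. In \cite{Hom}, Hom then found a criterion that is not tied to any particular family of patterns. The purpose of this note is to give a short proof of it.

Let $P$ be a knot in $V=D^2\times S^1$, and put $m=\partial D^2\times\{\mathrm{pt}\}$ and $\ell=\{\mathrm{pt}\}\times S^1$. Let $K\subset S^3$ be a knot with exterior $M_K$, meridian $\mu_K$, and Seifert longitude $\lambda_K$. Gluing $V$ to $M_K$ by
\begin{equation}\label{eq:glue}
m=\mu_K, \qquad \ell=\lambda_K+n\mu_K
\end{equation}
produces $S^3$, and the image of $P$ is the twisted satellite $P(K,n)$. We abbreviate $P(K,0)$ to $P(K)$ and write $U$ for the unknot.

\begin{theorem}[{\cite[Theorem 1.1]{Hom}}]\label{thm:main}
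Let $K$ have genus $g$ and let $P$ have winding number $w$. Suppose that
\begin{enumerate}
\item\label{it:K} $K$ is an L-space knot;
\item\label{it:disk} $w\geq 2$, and some meridional disk of $V$ meets $P$ in just $w$ points;
\item\label{it:pos} $P(U,-2g)$ is an L-space knot;
\item\label{it:neg} $P(U,-n)$ is a negative L-space knot for all $n\gg 0$.
\end{enumerate}
Then $P(K)$ is an L-space knot.
\end{theorem}

Hom's proof cuts a surgery on $P(K)$ along the companion torus and applies two general theorems. The first, due to J.~Rasmussen and S.~Rasmussen \cite{RR}, describes the set of L-space fillings of a manifold with torus boundary. The second is the gluing theorem of Hanselman, J.~Rasmussen, S.~Rasmussen, and Watson \cite{HRRW}, which rests on bordered Floer homology. Other proofs of such gluing theorems go through Turaev torsion and the mapping cone formula \cite{RR}, or through immersed curves \cite{HRW}.

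We use none of these results. Our inputs are Ozsv\'ath and Szab\'o's exact triangle, their large surgery and K\"unneth formulas, and their bound $2g-1$ for L-space slopes. We construct a knot $J$ such that integer surgeries on $J$ and on $J\# K$ are surgeries on $P(U,n)$ and on $P(K,n)$, respectively. The hypotheses imply that large surgeries of both signs on $J$ are L-spaces, and a parity argument gives the same for large positive surgeries on $J\# K$. To lower the surgery coefficient we need certain $2$-handle maps to vanish. They do, because the sum of $K$ and its concordance inverse is slice.

Several of these ideas have appeared before. Writing a union along a torus as surgery on a connected sum is a well-known device, used in \cite{OSrational} and \cite[Lemma 2.7]{RR}. The simplicity of the knot Floer homology of $J$, which we prove directly, also follows from \cite{RR}. Baker and Motegi \cite{BM} studied twist families of L-space knots through the same auxiliary manifold $Y$ that we use. The handle slide is modelled on Baldwin and Sivek's use of knot traces to bound their instanton invariant $\nu^\sharp$ on connected sums \cite{BS}. What appears to be new is Lemma \ref{lem:slide} as a substitute for a gluing theorem.

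\section{Proof of the theorem}

Let $J$ be a knot with meridian $\mu$ and framing $\lambda$ in a closed, connected, oriented $3$-manifold $Y$. Write $Y_n(J)$ for the surgery with slope $\lambda+n\mu$, and $W_n(J)$ for the $2$-handle cobordism from $Y$ to $Y_n(J)$. A knot in a $3$-ball carries its Seifert framing, and framings add under connected sum.

A cobordism $W$ induces a map $F_W$ on $\HFh$, which we always sum over spin$^c$ structures. These maps are diffeomorphism invariants and respect composition \cite[Section 3]{OSfour}, \cite{Zemke}. (Basepoints stay away from all our constructions and are joined by product paths.) We put $F_n(J)=F_{W_n(J)}$. Recall also that $\dim\HFh$ is multiplicative under connected sum and unchanged by reversing orientation \cite{OSprop}.

\begin{theorem}[{\cite[Section 9]{OSprop}, \cite[Theorem 4.5]{OSbranched}}]\label{thm:triangle}
There is an exact triangle
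\[
\cdots\longrightarrow\HFh(Y)\xrightarrow{F_n(J)}\HFh(Y_n(J))\longrightarrow\HFh(Y_{n+1}(J))\longrightarrow\cdots.
\]
In particular,
\begin{equation}\label{eq:dim}
\dim\HFh(Y_{n+1}(J))=\dim\HFh(Y_n(J))+\dim\HFh(Y)-2\rk F_n(J).
\end{equation}
\end{theorem}

\begin{proposition}[{\cite[Proposition 9.6]{OSrational}}]\label{prop:slopes}
For an L-space knot $K$, the manifold $S^3_n(K)$ is an L-space for every positive integer $n\geq 2g(K)-1$.
\end{proposition}

When $Y$ is a rational homology sphere, $J$ has a knot Floer complex $C_\s=CFK^\infty(Y,J,\s)$ for each spin$^c$ structure $\s$ on $Y$. It is finitely generated and free over $\F[u,u^{-1}]$, with a relative $\Z$-grading and two $\Z$-filtrations $i$ and $j$. The variable $u$ has degree $-2$ and lowers both filtrations by one. The normalization of $j$ will not matter. Forgetting $j$ gives $CF^\infty(Y,\s)$, so $H_*(C_\s)\cong\F[u,u^{-1}]$ and $H_*(C_\s\{i=0\})\cong\HFh(Y,\s)$.

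\begin{theorem}[\cite{OSrational}]\label{thm:CFK}
Let $J$ be a framed knot in a rational homology sphere $Y$. Up to filtered homotopy equivalence and shifts, the following hold.
\begin{enumerate}
\item[(a)] The complexes of $J\subset -Y$ are the duals $C_\s^*$, in which $i$, $j$, and the grading are negated.
\item[(b)] For $K\subset S^3$, the complexes of $J\# K$ are $C_\s\otimes_{\F[u,u^{-1}]}CFK^\infty(K)$.
\item[(c)] Put $A_{\s,s}=C_\s/C_\s\{i<0,\ j<s\}$. For $n\gg0$, each spin$^c$ summand of $HF^+(Y_n(J))$ is isomorphic, as a relatively graded $\F[u]$-module, to some $H_*(A_{\s,s})$. Any given pair $(\s,s)$ occurs once $n$ is large enough.
\end{enumerate}
\end{theorem}

\noindent Parts (b) and (c) are Theorems 5.1 and 4.1 of \cite{OSrational}. For the last sentence of (c) see \cite[Section 3.1]{Ni} or \cite[Section 5]{HL}, and for (a) see \cite[Section 3.2]{Raoux}.

We use part (c) in the following form. A rational homology sphere is an L-space exactly when each spin$^c$ summand of its $HF^+$ is a single tower $\F[u,u^{-1}]/u\F[u]$. The map $H_*(C_\s)\to H_*(A_{\s,s})$ is an isomorphism in high degrees, so its target is a single tower exactly when it is onto. By exactness, this means that $H_*(C_\s\{i<0,\ j<s\})$ injects into $H_*(C_\s)$. After translating by powers of $u$, we find that \emph{$Y_n(J)$ is an L-space for all $n\gg0$ if and only if every $C=C_\s$ satisfies}
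\begin{equation}\label{eq:star}
H_*(C\{i\leq a,\ j\leq b\})\longrightarrow H_*(C)\ \text{ is injective for all } a,b\in\Z. \tag{$*$}
\end{equation}

The first lemma turns satellites into connected sums.

\begin{lemma}\label{lem:sum}
Let $P\subset V$ have winding number $w\neq0$, and let $r\in\Z$. There is a framed knot $J$ in a rational homology sphere $Y$ such that $|H_1(Y;\Z)|=w^2$ and
\[
Y_n(J\# K)\cong S^3_{r+nw^2}(P(K,n))
\]
for every knot $K\subset S^3$ and every $n\in\Z$.
\end{lemma}

\begin{proof}
Let $\mu_P$ and $\lambda_P$ be the meridian and Seifert longitude of $P(U)$. The group $H_1(V\setminus P)$ is free on $\mu_P$ and $\ell$, with $m=w\mu_P$ and $\lambda_P=w\ell$. Let $M$ be obtained from $V$ by surgery on $P$ with slope $\lambda_P+r\mu_P$, and let $Y$ be the filling of $M$ along $m$. Then $H_1(Y)=\langle\mu_P,\ell\mid w\mu_P,\ r\mu_P+w\ell\rangle$ has order $w^2$. Let $J$ be the core of the filling torus, with meridian $m$ and framing $-\ell$. The sign appears because $\partial N(J)=-\partial M$.

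The exterior of $J\#K$ consists of $M$ and $M_K$, glued along annular neighborhoods of $m$ and $\mu_K$. In an integer surgery the meridian becomes a longitude of the new solid torus, so this solid torus is a product region between the two remaining annuli. Hence $Y_n(J\#K)$ is the union of $M$ and $M_K$ along their whole boundaries, with $m=\mu_K$ and $-\ell+\lambda_K+n\mu_K=0$. This is the gluing \eqref{eq:glue}, so $Y_n(J\#K)$ is surgery on $P(K,n)$ with slope $\lambda_P+r\mu_P$. In the homology of the complement of $P(K,n)$ we have $\lambda_P=w\ell=nwm=nw^2\mu_P$, so the surgery coefficient is $r+nw^2$.
\end{proof}

The second lemma deals with large surgeries.

\begin{lemma}\label{lem:large}
Let $J$ be a framed knot in a rational homology sphere $Y$, and suppose that $Y_{-n}(J)$ is an L-space for all $n\gg0$.
\begin{enumerate}
\item[(a)] The manifold $Y$ is an L-space.
\item[(b)] If $Y_n(J)$ is also an L-space for all $n\gg0$, then so is $Y_n(J\#K)$, for any L-space knot $K$.
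\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\s$ and put $C=C_\s$. Since $(-Y)_n(J)=-Y_{-n}(J)$, the dual $C^*$ satisfies \eqref{eq:star}. Taking $a=-1$ and $b\gg0$ shows that $HF^-(-Y,\s)$ injects into $HF^\infty(-Y,\s)$. This holds for every $\s$, which proves (a).

In (b), the complex $C$ satisfies \eqref{eq:star} as well. Call a degree \emph{even} if it has the parity in which $H_*(C)$ is supported, and put
\[
S_b=C\{i=0,\ j\leq b\},\qquad Q_b=C\{i=0,\ j>b\}.
\]
The complex $S_b$ is the quotient of $C\{i\leq0,\ j\leq b\}$ by $C\{i\leq-1,\ j\leq b\}$. The homologies of both inject into $H_*(C)$. So $H_*(S_b)$ is a subquotient of $H_*(C)$, and lies in even degrees. The same argument applies to $C^*\{i=0,\ j\leq -b-1\}$, which is dual to $Q_b$. Thus $H_*(Q_b)$ lies in even degrees too.

The connecting map $H_*(Q_b)\to H_*(S_b)$ has degree $-1$, so it vanishes. Therefore $H_*(S_b)$ injects into $H_*(C\{i=0\})$, which is $\F$ by (a). The groups $H_*(S_b)$ thus form an increasing chain of subspaces of $\F$, running from $0$ to $\F$. It follows that $\bigoplus_b H_*(S_b/S_{b-1})$ is one-dimensional.

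Cancelling the components of the differential that preserve both filtrations (as in \cite[Section 2.1]{HW}) now reduces $C$ to a single generator over $\F[u,u^{-1}]$, with zero differential. By Theorem \ref{thm:CFK}(b), each complex of $J\#K$ is a shifted copy of $CFK^\infty(K)$. This satisfies \eqref{eq:star}, because large surgeries on $K$ are L-spaces.
\end{proof}

The third lemma is the source of the number $2g$ in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:slide}
Let $J\subset Y$ be a framed knot, and let $K$ be an L-space knot of genus $g\geq1$. If $F_n(J)=0$, then $F_{n+2g}(J\#K)=0$.
\end{lemma}

\begin{proof}
Let $\overline K$ be the reversed mirror of $K$, placed in a ball in $Y$ away from $J\#K$. Let $W$ be the cobordism obtained by attaching $2$-handles to $Y\times[0,1]$ along $J\#K$ with framing $n+2g$ and along $\overline K$ with framing $-2g$. We compute $F_W$ in two ways.

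First attach the handles in the order given. With $Z=Y_{n+2g}(J\#K)$, this gives $F_W=G\circ F_{n+2g}(J\#K)$, where
\[
G=F_{-2g}(\overline K)\colon\HFh(Z)\longrightarrow\HFh\big(Z\#S^3_{-2g}(\overline K)\big).
\]
By Proposition \ref{prop:slopes}, both $S^3_{-2g}(\overline K)$ and $S^3_{-2g+1}(\overline K)$ are L-spaces. Writing $d=\dim\HFh(Z)$, equation \eqref{eq:dim} for $\overline K\subset Z$ reads
\[
(2g-1)d=2gd+d-2\rk G.
\]
So $\rk G=d$, and $G$ is injective.

Next slide the first handle over the second, so that it is attached along $J\#K\#\overline K$ with framing $n$. Since $K\#\overline K$ is slice, there is a concordance in $Y\times[0,1]$ from $J$ to $J\#K\#\overline K$. It is a product outside a ball, and it matches the framings. Together with the core of the first handle, it forms a disk in $W$ bounded by $J\times\{0\}$. A neighborhood of the union of $Y\times\{0\}$ and this disk is a copy of $W_n(J)$. Hence $F_W$ factors through $F_n(J)=0$. As $G$ is injective, $F_{n+2g}(J\#K)=0$.
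\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $g=0$, the conclusion is condition \eqref{it:pos}, so assume $g\geq1$. By \eqref{it:pos} and Proposition \ref{prop:slopes}, there is an integer $r>2gw^2$ such that $(r-2gw^2)$-surgery on $P(U,-2g)$ is an L-space. Take $J\subset Y$ from Lemma \ref{lem:sum}. Then $Y_n(J)=S^3_{r+nw^2}(P(U,n))$, and in particular $Y_{-2g}(J)$ is an L-space.

By \eqref{it:disk}, we obtain a diagram of $P(U,-n)$ by inserting $n$ full twists on $w$ coherently oriented strands of a fixed diagram of $P(U)$. This adds $nw(w-1)$ crossings and does not change the number of Seifert circles. Seifert's algorithm therefore gives
\[
2g(P(U,-n))\leq c+nw(w-1)
\]
for $n\geq0$, with $c$ independent of $n$. For $n\gg0$ the right side is less than $nw^2-r$. So \eqref{it:neg} and Proposition \ref{prop:slopes}, applied to the mirror, show that $Y_{-n}(J)$ is an L-space for $n\gg0$. By Lemma \ref{lem:large}(a), we have $\dim\HFh(Y)=w^2$.

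For $L\in\{U,K\}$ and $n\geq-2g$, the first homology of $Y_n(J\#L)$ has order $r+nw^2>0$. Thus
\[
\delta_n(L)=\dim\HFh(Y_n(J\#L))-(r+nw^2)
\]
is nonnegative, and it is zero exactly when $Y_n(J\#L)$ is an L-space. Equation \eqref{eq:dim} becomes
\begin{equation}\label{eq:delta}
\delta_{n+1}(L)=\delta_n(L)-2\rk F_n(J\#L).
\end{equation}

Since $\delta_{-2g}(U)=0$, equation \eqref{eq:delta} forces $\delta_n(U)=0$ and $F_n(J)=0$ for all $n\geq-2g$. The first of these facts, with Lemma \ref{lem:large}(b), gives $\delta_n(K)=0$ for $n\gg0$. The second, with Lemma \ref{lem:slide}, gives $F_n(J\#K)=0$ for all $n\geq0$. By \eqref{eq:delta}, then, $\delta_n(K)$ is constant for $n\geq0$. Hence $\delta_0(K)=0$, which says that $S^3_r(P(K))$ is an L-space.
\end{proof}

\begin{remark}
The proof shows that $S^3_{r+nw^2}(P(K,n))$ is an L-space for every $n\geq0$. Here $r$ may be any integer greater than $2gw^2$ for which $S^3_{r-2gw^2}(P(U,-2g))$ is an L-space.
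\end{remark}

\section{Further remarks}

The disk in condition \eqref{it:disk} enters only in the genus estimate. Baker and Motegi \cite{BM} proved that, for $w\geq2$, its existence already follows from condition \eqref{it:neg}. We did not need their result.

The shift by $2g$ in Lemma \ref{lem:slide} cannot be reduced to $2g-1$. If it could, the same proof would allow $P(U,-2g+1)$ in condition \eqref{it:pos}. Now let $P$ be the $(p,q)$-torus pattern with $p\geq2$ and $q=(2g-1)p-1$. It satisfies \eqref{it:disk} and \eqref{it:neg}, and $P(U,-2g+1)$ is the unknot. But the cable $P(K)$ is not an L-space knot, by \cite{HomCable}.

Our argument gives no necessary conditions for $P(K)$ to be an L-space knot. Hom derived such conditions in \cite[Section 3]{Hom} from a gluing conjecture of \cite{RR}, which has since been proved in \cite{HRW}.

\end{document}
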